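\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\m}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uu}{\mathsf u}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvd}{\xrightarrow{\ (\mathrm d)\ }}

\title{Planar maps with no vertices of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that uniform quadrangulations with minimum degree $3$, triangulations with minimum degree $5$, and $p$-angulations with no pendant vertices converge after rescaling to the Brownian map. More generally, we obtain this convergence for $p$-angulations under every lower bound on vertex degrees that Euler's formula allows, except for pentagulations with minimum degree $3$. We also treat simple triangulations with minimum degree $4$ or $5$.
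\end{abstract}

\section{Introduction}

The Brownian map is the scaling limit of many families of random planar maps defined by conditions on faces or on connectivity. Far less is known when the degrees of faces and of vertices are restricted simultaneously. Beltran and Le Gall \cite{BLG} handled one such family, the quadrangulations with no vertex of degree $1$. Here we allow all face degrees and push the lower bound on vertex degrees to its largest possible value, with a single exception.

Maps are drawn on the sphere and may have loops and multiple edges. A map with neither is called simple. A map is rooted if an oriented edge is distinguished, and it is a $p$-angulation if all its faces have degree $p$. For $a>0$, we write $a\cdot M$ for the vertex set of the map $M$, equipped with $a$ times the graph distance $d$ and with the uniform probability measure. Convergence of such spaces is understood in the Gromov--Hausdorff--Prokhorov sense, and $\m_\infty$ denotes the Brownian map with its volume measure (see Section~\ref{sec:main}).

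Uniform rooted $p$-angulations with $N$ faces, rescaled by a multiple of $N^{-1/4}$, converge to $\m_\infty$. This is due to Le Gall \cite{LG13} for $p=3$ and for even $p$, independently to Miermont \cite{Mi} for $p=4$, and to Addario-Berry and Albenque \cite{AA21} for odd $p\ge5$. We now require all vertices to have degree at least $\delta$. By Euler's formula, this is possible only if $(p-2)(\delta-2)<4$. Thus $\delta\le5$ if $p=3$, $\delta\le 3$ if $p\in\{4,5\}$, and $\delta\le2$ if $p\ge6$.

\begin{theorem}\label{th:main}
Let $p\ge3$ and $\delta\ge1$ satisfy $(p-2)(\delta-2)<4$ and $(p,\delta)\ne(5,3)$. Let $M_N$ be uniform among rooted $p$-angulations with $N$ faces whose vertices all have degree at least $\delta$. There is a constant $\kappa_{p,\delta}>0$ such that
\[
\kappa_{p,\delta}N^{-1/4}\cdot M_N\cvd\m_\infty
\]
as $N\to\infty$ along the values for which such maps exist.
\end{theorem}

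The theorem of \cite{BLG} is the Gromov--Hausdorff version of the case $(4,2)$, where $\kappa_{4,2}=(3/4)^{3/8}\approx0.898$. For the extreme case of quadrangulations we find
\begin{equation}\label{eq:const}
\kappa_{4,3}=\Big(\frac98\,x_0\Delta'(x_0)\Big)^{1/4}\approx0.681,
\qquad \Delta(x)=\frac{12x(1-x^2)}{(1+3x-x^2-x^3)^2},
\end{equation}
where $x_0\approx0.2417$ is the smallest positive solution of $\Delta(x)=1$.

Theorem~\ref{th:main} is a special case of a statement in which small degrees carry arbitrary weights. Fix $p\ge3$ and set
\[
r=5\ \text{ if }p=3,\qquad r=3\ \text{ if }p=4,\qquad r=2\ \text{ if }p\ge5.
\]
Let $q_3,\dots,q_p\ge0$ with $q_p>0$, and let $q_j=0$ for all other $j$. Let $w_1,\dots,w_{r-1}\ge0$, and let $w_j=1$ for $j\ge r$. The weight of a map is
\[
\wt(M)=\prod_{\text{faces }\phi}q_{\deg \phi}\prod_{\text{vertices }v}w_{\deg v}.
\]
Let $\cZ_n$ be the total weight of rooted maps with $n$ edges, and let $\m_n$ be such a map, chosen with probability proportional to its weight.

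\begin{theorem}\label{th:weights}
There are an integer $h\ge1$ and constants $A,\rho,\kappa>0$ such that $\cZ_n=0$ unless $h$ divides $n$ and, as $n\to\infty$ along multiples of $h$,
\[
\cZ_n\sim A\rho^{-n}n^{-5/2}\qquad\text{and}\qquad \kappa n^{-1/4}\cdot\m_n\cvd\m_\infty .
\]
\end{theorem}

The method also applies to simple triangulations.

\begin{theorem}\label{th:simple}
For $\delta\in\{4,5\}$, the conclusion of Theorem~\ref{th:main} holds, with another constant, for uniform rooted simple triangulations whose vertices all have degree at least $\delta$.
\end{theorem}

Since \cite{BLG}, convergence to $\m_\infty$ has been proved for simple triangulations and quadrangulations \cite{AA17}, for bipartite maps with prescribed face degrees \cite{Mz}, for irreducible quadrangulations \cite{Fl} and for non-separable maps \cite{St}, among others. In some of these classes a degree bound follows from a connectivity condition, but they are exponentially smaller than the classes defined by that bound. The methods of \cite{Fl,St} transfer a known limit through a decomposition into cores. We know of no such transfer for triangulations with minimum degree $5$, since deleting a vertex of degree $4$ leaves a quadrangle. The enumeration of triangulations under minimum degree conditions was studied by Gao and Wormald \cite{GW} and by Bernardi \cite{Be}.

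Our proof rests on the observation that, in the tree coding a map, the degree of a vertex can be read locally as long as it is less than $r$. This fails for vertices of degree $2$ in pentagulations, and we leave the case $(5,3)$ open. We work with pointed maps. As noted in \cite{BLG}, the degree of the distinguished vertex then leads to a difficult conditioning. We drop the constraint at this vertex, and restore it afterwards by gluing in a fixed map.

Section~\ref{sec:trees} presents the coding and states a limit theorem for the coding functions. Theorem~\ref{th:weights} is deduced from it in Section~\ref{sec:main}, using the re-rooting argument of \cite{LG13}. The limit theorem is proved in Section~\ref{sec:coding}. Sections~\ref{sec:simple} and~\ref{sec:const} establish Theorem~\ref{th:simple} and formula \eqref{eq:const}.

\section{Trees and planar maps}\label{sec:trees}

Until Section~\ref{sec:simple} we work in the setting of Theorem~\ref{th:weights}. Let $\mathbf p$ be the icosahedron if $p=3$, the cube if $p=4$, and the cycle of length $p$ if $p\ge5$. It is a simple $p$-angulation whose vertices all have degree $r$. We write $k$ for its number of edges.

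\subsection{Mobiles}

A \emph{mobile} is a plane tree with at least one edge, properly coloured in black and white, with the following additional structure. Each white vertex is either \emph{genuine} or a \emph{flag}, and flags have degree $2$. White vertices carry integer labels $\ell$, defined up to a common translation. By a corner we mean a corner of a white vertex. Corners are cyclically ordered by the contour of the tree, and we require that, if $c'$ is the corner following $c$,
\[
\ell(c')\ge\ell(c)-1,\qquad\text{and}\qquad \ell(c')\ge\ell(c)\ \text{ if $c'$ belongs to a flag.}
\]
A black vertex adjacent to $i$ genuine vertices and $j$ flags has \emph{perimeter} $2i+j$. We only allow perimeters in $\{3,\dots,p\}$. The \emph{size} $|\theta|$ of a mobile $\theta$ is half the sum of its perimeters.

A mobile is rooted by choosing a genuine corner $c_0$, which is given label $0$. Let $c_0,c_1,\dots,c_L=c_0$ be its corners in contour order. Then $|\theta|\le L\le2|\theta|$. The contour function $C_i$ is half the tree distance from $c_0$ to $c_i$, and the label function is $V_i=\ell(c_i)$. Both are interpolated linearly.

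\subsection{The Bouttier--Di Francesco--Guitter bijection}

The \emph{successor} of a corner $c$ is the next corner with label $\ell(c)-1$, or an additional vertex $\partial$ if $\ell(c)$ is minimal. Draw an arc from every corner to its successor, and erase the black vertices and the edges of the tree. No arc ends at a flag, so the two arcs leaving a flag can be merged into one edge.

By \cite{BDG}, this is a bijection from rooted mobiles of size $n$ onto maps with $n$ edges and face degrees in $\{3,\dots,p\}$, having a distinguished vertex $\partial$ and a distinguished edge whose ends are at different distances from $\partial$. (It is the bijection for bipartite maps, applied after subdividing the edges whose ends are equidistant from $\partial$.) Genuine vertices become the vertices other than $\partial$, and perimeters become face degrees. By Euler's formula there are at least $n/3$ genuine vertices.

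Let $v_i$ be the vertex of $c_i$ if it is genuine, and the vertex of its successor otherwise. Labels of genuine vertices are distances from $\partial$ up to translation, and following successors from two corners gives the usual upper bound on distances. Thus, for $i\le j$,
\begin{gather}
|d(\partial,v_i)-(V_i-\min V)|\le1,\label{eq:root}\\
d(v_i,v_j)\le V_i+V_j-2\max\Big(\min_{[i,j]}V,\ \min_{[0,i]\cup[j,L]}V\Big)+2.\label{eq:upper}
\end{gather}

With indices taken modulo $L$, define
\[
g(c_i)=\min\{j\ge1:\ell(c_{i-j})\le\ell(c_i)\},\qquad \Gamma(v)=\sum_{c\text{ corner of }v}g(c).
\]
Note that $g(c)\wedge r$ depends only on the $r-1$ label increments preceding $c$.

\begin{proposition}\label{pr:local}
The degree in the map of a genuine vertex $v$ satisfies $\deg(v)\wedge r=\Gamma(v)\wedge r$.
\end{proposition}

\begin{proof}
Let $c$ be a corner of $v$, with label $l$. Let $I$ be the interval formed by the $g(c)-1$ corners preceding $c$; all have labels larger than $l$. Since labels decrease by at most one at each step, the corners with successor $c$ are the corners of $I$ with label $l+1$. Call their number $a(c)$. As $\deg(v)=\sum_c(1+a(c))$, it suffices to show that $(1+a(c))\wedge r=g(c)\wedge r$. This is clear if all labels in $I$ equal $l+1$. Otherwise $I$ contains a label at least $l+2$, and we must check that $a(c)\ge r-1$.

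The last corner of $I$ has label $l+1$, which settles the case $p\ge5$.

The label increments around a black vertex sum to $0$. If one of them is at least $2$, two others equal $-1$ and lead to genuine vertices, so the perimeter is at least $5$. When $p\le4$, increments are therefore at most $1$, and the first corner of $I$ also has label $l+1$. This settles the case $p=4$.

When $p=3$, a black vertex is adjacent either to three flags, which have equal labels, or to one flag and one genuine vertex. An increment $+1$ thus goes from a genuine vertex to a flag, and an increment $-1$ from a flag to a genuine vertex. Neither can occur twice in a row. Hence the first two and the last two corners of $I$ have label $l+1$, and $a(c)\ge4$.
\end{proof}

We give a mobile the weight
\[
\wt(\theta)=\prod_{b\text{ black}}q_{\mathrm{perimeter}(b)}\prod_{v\text{ genuine}}w_{\Gamma(v)} .
\]
By Proposition~\ref{pr:local}, this equals $\wt^\bullet(M,\partial)$, the weight of the associated map with the factor $w_{\deg\partial}$ omitted.

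\subsection{Scaling limits for coding functions}

Let $\be$ be a normalized Brownian excursion. Given $\be$, let $Z$ be the continuous centered Gaussian process on $[0,1]$ with covariance $\min_{[s,t]}\be$ for $s\le t$. Almost surely $Z$ attains its minimum at a unique time $s_*$.

A function $f(M,e)$ of a map and an oriented edge is \emph{local} if it is bounded and depends only on the submap, rooted at $e$, spanned by the vertices within a fixed distance of $e$. In a map coded by a mobile, we assign to each genuine corner both orientations of its arc. To each corner of a flag we assign the corresponding edge, oriented towards the successor of this corner. We let $f_i$ be the sum of $f$ over the oriented edges assigned to $c_i$.

Let $h$ be the greatest common divisor of the sizes of mobiles of positive weight. It divides $k$. From now on $n$ is a multiple of $h$. Let $\cY_n$ be the total weight of rooted mobiles of size $n$, and let $\theta_n$ be one of them, chosen proportionally to its weight.

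\begin{theorem}\label{th:coding}
There are constants $A_0,\rho,a_0,\kappa>0$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\cY_n\sim A_0\rho^{-n}n^{-3/2}$.
\item[(ii)] The coding functions of $\theta_n$ satisfy, for the uniform topology,
\[
\big(a_0n^{-1/2}C_{Lt},\ \kappa n^{-1/4}V_{Lt}\big)_{0\le t\le1}\cvd(\be,Z).
\]
\item[(iii)] If $G_n$ is the number of genuine corners of $\theta_n$, then $G_n/n$ converges in probability to a constant. For every local function $f$, there is a constant $\bar f$ such that
\[
\sup_{0\le t\le1}\Big|\frac1n\sum_{i<Lt}f_i-t\bar f\,\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}\label{sec:main}

We prove Theorem~\ref{th:weights}, assuming Theorem~\ref{th:coding}. For $s\le t$ in $[0,1]$, write $s\sim_\be t$ if $\be_s=\be_t=\min_{[s,t]}\be$, and set
\[
D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).
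\]
Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is bounded by $D^\circ$ and vanishes when $s\sim_\be t$. The Brownian map $\m_\infty$ is the associated metric space, with the image of Lebesgue measure. If $X,Y$ are independent uniform variables on $[0,1]$, independent of $(\be,Z)$, then by \cite[Corollary~7.3]{LG13}
\begin{equation}\label{eq:twopoint}
D^*(X,Y)\overset{(\mathrm d)}=Z_Y-\min Z .
\end{equation}

We first explain how to restore the missing constraint. Given a map $M$ with an oriented edge $e$ from $e_-$ to $e_+$, slit $e$ open, slit open a fixed edge of $\mathbf p$, and glue the two resulting digons together. Keep as root the copy of $e$ that has a face of $M$ on its left. We call this operation \emph{insertion}. It is injective on rooted maps, adds $k$ edges, and preserves distances between old vertices. Afterwards $e_-$, $e_+$ and all new vertices have degree at least $r$, and the other degrees are unchanged. A fixed pattern is used in a similar way in \cite{Fl} to compare two models.

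If $(M',e)$ is obtained from $(M,e)$ by insertion, set
\[
f(M',e)=q_p^{-2k/p}\,\frac{w_{\deg_M(e_+)}}{\deg_M(e_-)},
\]
where the numerator is replaced by $1$ if $e$ is a loop. Set $f=0$ on all other rooted maps. Then $f$ is local, and
\begin{equation}\label{eq:insert}
\wt(M')f(M',e)=\wt^\bullet(M,e_-)/\deg_M(e_-).
\end{equation}
Let $\pi_n$ be the probability measure proportional to $\wt\cdot f$ on rooted maps with $n+k$ edges. Let $(\m_n^\bullet,\partial)$ be coded by $\theta_n$. Choose uniformly an oriented edge $e$ starting from $\partial$, and let $(\m'_n,e)$ be the result of insertion at $e$.

\begin{lemma}\label{le:insert}
We have $\bar f>0$, and $\cZ_n$ behaves as stated in Theorem~\ref{th:weights}. Up to errors tending to $0$ in total variation, $(\m_n',e)$ has law $\pi_n$, and $\m'_n$ re-rooted uniformly has the law of $\m_{n+k}$.
\end{lemma}

\begin{proof}
Let $\cZ^\bullet_n$ be the sum of $\wt^\bullet$ over rooted and pointed maps with $n$ edges, and let $\PP_n^\bullet$ be the corresponding probability measure. If we root $(\m_n^\bullet,\partial)$ uniformly, a given outcome has probability $G_n\wt^\bullet/(2n\cY_n)$. Since $n/3\le G_n\le n$, Theorem~\ref{th:coding} shows that this law is within $o(1)$ of $\PP^\bullet_n$, and that $\cZ_n^\bullet/\cY_n$ has a positive finite limit.

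Under $\PP_n^\bullet$, the map re-rooted at a uniform edge starting from $\partial$ equals $(M,e)$ with probability $2n\,\wt^\bullet(M,e_-)/(\deg_M(e_-)\cZ_n^\bullet)$. By \eqref{eq:insert}, insertion turns this law into $\pi_n$, and
\begin{equation}\label{eq:count}
\cZ_{n+k}\,\EE[f(\m_{n+k})]=\cZ_n^\bullet/2n .
\end{equation}
As $f$ is bounded, it follows that $n\cZ_n/\cZ_n^\bullet$ is bounded below for large $n$. On the other hand, for every map $M$ with $n$ edges,
\[
\sum_v\wt^\bullet(M,v)\ge\frac{n}{3\max_jw_j}\,\wt(M).
\]
This shows that maps of positive weight have a multiple of $h$ as their number of edges, and that $n\cZ_n/\cZ_n^\bullet$ is bounded above. Together with the lower bound, it also shows that the law of $\m_n$ is at most a constant times the law of the map under $\PP_n^\bullet$.

Put $\Sigma(M)=\sum_ef(M,e)$. By the last remark and Theorem~\ref{th:coding}(iii), $\Sigma(\m_n)/n\to\bar f$ in probability, hence in $L^1$. Invariance under re-rooting gives $\EE[f(\m_n)]\to\bar f/2$. Now \eqref{eq:count} yields $\bar f>0$ and $\cZ_{n+k}\sim\cZ_n^\bullet/(n\bar f)$. Finally, after uniform re-rooting, $\pi_n$ has density $\Sigma/\EE[\Sigma]$ with respect to the law of $\m_{n+k}$, and this density tends to $1$ in $L^1$.
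\end{proof}

Insertion is negligible in the scaling limit, so it remains to prove that $\kappa n^{-1/4}\cdot\m_n^\bullet\to\m_\infty$. Set $D_n(i/L,j/L)=\kappa n^{-1/4}d(v_i,v_j)$, and interpolate bilinearly. By \eqref{eq:upper}, the triangle inequality and Theorem~\ref{th:coding}(ii), the sequence $(D_n)$ is tight. Consider a subsequence along which it converges, jointly with the coding functions, to a limit $D$. Then $D$ is a continuous pseudo-metric, and $D\le D^\circ$. Moreover $d(v_i,v_j)$ is bounded when $C_i=C_j=\min_{[i,j]}C$, so $D(s,t)=0$ when $s\sim_\be t$. These standard steps are those of \cite[Propositions~3.2 and~3.3]{LG07}. Consequently $D\le D^*$.

Apply Theorem~\ref{th:coding}(iii) to the local function $1/\deg(e_-)$. It shows that a uniform vertex $y$ of $\m_n^\bullet$, or of $\m_n'$, is with high probability within distance $1$ of a vertex $v_j$ such that $j/L$ is asymptotically uniform, conditionally on $\theta_n$.

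Independently, choose an oriented edge $e'$ of $\m'_n$ with probability proportional to $f(\m_n',e')$. The functions $f(\m'_n,\cdot)$ and $f(\m_n^\bullet,\cdot)$ agree outside a bounded neighbourhood of $\partial$. This neighbourhood has $o(n)$ edges, by \eqref{eq:root} and Theorem~\ref{th:coding}(ii). Since $\bar f>0$, Theorem~\ref{th:coding}(iii) shows that $e'$ is with high probability assigned to a corner $c_i$ such that $i/L$ is also asymptotically uniform, conditionally on $\theta_n$.

Under $\pi_n$, the edges $e$ and $e'$ are exchangeable. By Lemma~\ref{le:insert}, the laws of $d(e'_-,y)$ and $d(\partial,y)$ are therefore within $o(1)$ of each other. Passing to the limit with the help of \eqref{eq:root}, we get
\[
D(X,Y)\overset{(\mathrm d)}=D(s_*,Y)=Z_Y-\min Z,
\]
where $X,Y$ are independent of $(\be,Z,D)$. Since $D\le D^*$, comparison with \eqref{eq:twopoint} gives $D(X,Y)=D^*(X,Y)$ almost surely. By continuity, $D=D^*$.

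Thus $D_n\to D^*$. The correspondence that matches $v_{\lfloor Lt\rfloor}$ with $t$, and $\partial$ with $s_*$, has vanishing distortion. We have also seen that the uniform measure on vertices corresponds asymptotically to Lebesgue measure. This proves Theorem~\ref{th:weights}, and hence Theorem~\ref{th:main}.\qed

\section{The convergence of coding functions}\label{sec:coding}

To prove Theorem~\ref{th:coding}, we cut $\theta_n$ into small blocks that form a critical Galton--Watson tree.

\subsection{Walls and types}

A \emph{piece} is defined like a rooted mobile, except that its root may be a flag of any degree, and that it may be reduced to its root. In the contour $c_0,\dots,c_L$ of a piece we treat $c_0$ and $c_L$ as distinct if $L>0$. The \emph{subpiece} at $c_i$ is the part explored from time $i$ until the last visit to the vertex of $c_i$. A nontrivial piece is determined by the kinds and labels of the neighbours of its first black vertex, for which there are finitely many choices, and by its \emph{immediate} subpieces. These are the trees rooted at the children of this black vertex, and the piece formed by the remaining branches at the root.

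A \emph{context} $K$ is a piece with genuine root in which one subpiece has been replaced by a hole. We write $K[t]$ for the result of filling the hole with the piece $t$, and set $\wt(K[t])=0$ if this is not a mobile. To \emph{graft} a piece with genuine root at a genuine corner is to insert its branches in this corner. We write $st$ for $t$ grafted at the last corner of $s$. In all these operations labels are translated in the obvious way.

The \emph{wall} $W$ is the mobile of $\mathbf p$, pointed at any vertex and rooted at a corner of minimal label. It has at least $r$ corners, and $\Gamma\ge r$ at all its genuine vertices.

\begin{lemma}\label{le:wall}
\begin{enumerate}
\item[(i)] When $W$ is grafted at a genuine corner of a mobile, all genuine vertices of $W$, including its root, have $\Gamma\ge r$. At each old corner, $g\wedge r$ is unchanged or becomes $r$. In particular, a positive weight stays positive.
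\item[(ii)] Grafting $WsW$ instead of $WW$ multiplies the weight by a factor $\varphi(s)$ depending only on $s$. If $\wt(s)>0$, then $\varphi(s)>0$.
\item[(iii)] There is a context $K_0$, whose hole has label $1$, such that $K_0[s]$ has the form $Ws'W$ with $\varphi(s')>0$ whenever $\wt(s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the corner receiving the graft with the first corner of $W$. The backward search that defines $g$, started from any other corner of $W$, stops inside $W$, because the root has minimal label. These values of $g$ are thus the same as in $W$ alone. A search started outside $W$ either stops at the last corner of $W$ at the latest, or crosses all of $W$ and takes at least $r$ steps. This proves (i).

It also shows that the values of $g\wedge r$ after a wall do not depend on what precedes it. The first claim of (ii) follows, since the common root has weight $1$. The second follows by applying (i) to $s$.

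For (iii), start from $W$ and graft a wall at each genuine corner, including both $c_0$ and $c_L$. The original copy has a genuine vertex with label $1$. Put the hole at the last corner of this vertex. In $K_0[s]$, the piece $s$ is preceded by a wall, and every genuine vertex of $K_0$ belongs to a wall. So the weight is positive.
\end{proof}

Call a piece $t$ \emph{useful} if the function $K\mapsto\wt(K[t])$ is not identically zero. In the manner of Myhill and Nerode, we say that two useful pieces have the same \emph{type} if these functions are proportional. We fix a representative of each type, and let $\omega(t)>0$ be the ratio of the function of $t$ to that of its representative. Type $1$ is the type of $WW$. It contains $WsW$ whenever $\varphi(s)>0$, and all its elements are mobiles of positive weight.

\begin{lemma}\label{le:types}
There are finitely many types. Every useful piece is a subpiece of a piece of type $1$. Every type with infinitely many elements contains a piece having a subpiece of type $1$.
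\end{lemma}

\begin{proof}
Call a vertex of a useful piece $t$ \emph{exposed} if it has a corner $c_i$ with $i<r$. For $i\ge r$, the value $g(c_i)\wedge r$ does not depend on the context. Hence neither do the weights of the black vertices and of the unexposed vertices. The remaining factors of $\wt(K[t])$ depend on $t$ only through the following data:
\begin{itemize}
\item the number $L\wedge r$, and the first $r$ and last $r$ label increments;
\item the kinds of the exposed vertices, and which of the corners $c_i$, $i<r$, belong to each;
\item for each exposed genuine vertex, the sum of $g(c_i)\wedge r$ over its corners with $i\ge r$, truncated at $r$.
\end{itemize}
These data take finitely many values, which proves the first claim. For the second, if $\wt(K[t])>0$, then $K_0[K[t]]$ has type $1$.

Every black vertex has a genuine neighbour or has degree at least $3$, and all leaves other than the root are genuine. A large piece therefore has many genuine corners. An exposed vertex whose truncated sum is less than $r$ has fewer than $2r$ corners. So a large useful piece has a genuine corner $c_i$ with $r\le i\le L-r$ such that none of $c_i,\dots,c_{i+r}$ belongs to such a vertex. By Lemma~\ref{le:wall}(i), grafting $WW$ at $c_i$ preserves usefulness and the above data, hence the type. By Lemma~\ref{le:wall}(ii) and (iii), the type is also preserved if we graft $K_0[WW]$ instead. The resulting piece has $WW$ as a subpiece.
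\end{proof}

\subsection{A branching property}\label{sec:branch}

Replacing a subpiece $s$ of $t$ by a piece $s'$ of the same type preserves the type of $t$ and multiplies $\omega(t)$ by $\omega(s')/\omega(s)$. Decomposing pieces into immediate subpieces, we see that the series
\[
y_i(x)=\sum_{t\text{ of type }i}\omega(t)\,x^{|t|}
\]
solve a finite system $y_i=F_i(x,y_1,y_2,\dots)$, where the $F_i$ are polynomials in $\sqrt x$ and the $y_j$ with nonnegative coefficients. Let $\rho$ be the radius of convergence of $y_1$, and let $\tau=y_1(\rho)$.

Take a piece of type $i$ and replace its maximal proper subpieces of type $1$ by holes. Let $\Phi_i(x,y)$ be the weighted generating function of the objects so obtained, with $y$ marking holes. Then $y_i=\Phi_i(x,y_1)$. For $i=1$ these objects are called \emph{blocks}, and we write $\Phi_1(x,y)=\sum_B\omega(B)x^{|B|}y^{\xi(B)}$.

The next proof is the Perron--Frobenius argument behind the Drmota--Lalley--Woods theorem \cite[Section~VII.6]{FS}.

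\begin{proposition}\label{pr:crit}
The numbers $\rho$ and $\tau$ are positive and finite. Every $\Phi_i$ is finite in a neighbourhood of $(\rho,\tau)$, and $\partial_y\Phi_1(\rho,\tau)=1$.
\end{proposition}

\begin{proof}
The number of pieces and their weights $\omega$ grow at most exponentially with the size, so $\rho>0$. The piece $K_0[WW]K_0[WW]$ has type $1$ and has two disjoint subpieces of type $1$. Hence $y_1\ge bx^ay_1^2$ for some $a,b>0$, and $\rho$ and $\tau$ are finite. By the second claim of Lemma~\ref{le:types}, all $y_i(\rho)$ are finite.

Let $J(x)$ be the matrix $(\partial F_i/\partial y_j)$ evaluated along the solution. By Lemma~\ref{le:types}, all cycles in the graph of $J$ lie in the strongly connected component of $1$. The sum $\sum_{j\ge0}(J(x)^j)_{11}\,y_1(x)$ counts pieces of type $1$ with a marked subpiece of type $1$, so it is finite for $x<\rho$. Thus $J(\rho)$ has spectral radius at most $1$. By the Perron--Frobenius theorem, the matrix $J'$ obtained from $J(\rho)$ by deleting row and column $1$ has spectral radius less than $1$.

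Choose a positive vector $u$ with $J'u<u$, and put $z_i=y_i(\rho)+\eps u_i$ for $i\ne1$. For small $\eps>0$, the inequalities $F_i(x,y,z)<z_i$, $i\ne1$, hold at $(x,y)=(\rho,\tau)$, and hence nearby. The family $(\Phi_i(x,y))_{i\neq1}$ is obtained by iterating $(F_i(x,y,\cdot))_{i\ne1}$ from $0$, so it is bounded by $z$ there. Then $\Phi_1=F_1(x,y,(\Phi_i)_{i\ne1})$ is finite too.

Differentiating $y_1=\Phi_1(x,y_1)$ for $x<\rho$ gives $\partial_y\Phi_1(\rho,\tau)\le1$. If the inequality were strict, we would have $\Phi_1(x,y)<y$ for some $x>\rho$ and $y>\tau$. Iterating from $0$ would give $y_1(x)\le y$, a contradiction.
\end{proof}

The numbers $\omega(B)\rho^{|B|}\tau^{\xi(B)-1}$ form a probability distribution on blocks. To make the law of $\xi$ aperiodic, we mix this distribution in equal proportions with the empty block, which consists of a hole alone. Let $B$ denote the resulting random block. By Proposition~\ref{pr:crit}, $|B|$ and $\xi=\xi(B)$ have exponential moments and $\EE[\xi]=1$. Put $m=\EE|B|>0$ and $\sigma^2=\mathrm{Var}(\xi)>0$.

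Filling holes recursively with independent copies of $B$ produces a critical Galton--Watson tree $T$ of blocks. It assembles into a given piece $t$ of type $1$ with probability $\omega(t)\rho^{|t|}/\tau$. Write $|T|$ for the size of this piece and $\nu$ for the number of blocks.

The possible values of $|T|$ are multiples of $h$. They include $2k$, and $2k+|s|$ for every mobile $s$ of positive weight, so their span is exactly $h$. The function $\psi(x)=\EE[x^{|T|}]$ solves $\psi=\EE[x^{|B|}\psi^\xi]$. The smooth implicit-function schema \cite[Section~VII.4]{FS}, in the variable $x^h$, gives a unique dominant singularity, of square-root type, and
\begin{equation}\label{eq:size}
\PP(|T|=n)\sim h\sqrt{\frac{m}{2\pi\sigma^2}}\;n^{-3/2}.
\end{equation}

The series $\sum_n\cY_nx^n$ is a nonnegative linear combination of the $y_i$, in which $y_1$ has a positive coefficient. It can thus be written $\Psi(x,y_1(x))$, where $y$ marks maximal subpieces of type $1$ and $\Psi$ is finite near $(\rho,\tau)$. Singularity analysis gives
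\begin{equation}\label{eq:Yn}
\cY_n\sim\partial_y\Psi(\rho,\tau)\,[x^n]y_1(x),
\end{equation}
which proves Theorem~\ref{th:coding}(i).

Moreover $\partial_y\Psi(\rho,\tau)=\sum_Kb_K\rho^{|K|}$. Here $K$ ranges over the contexts obtained from a mobile by removing one maximal subpiece of type $1$, and $\wt(K[t])=b_K\omega(t)$ for $t$ of type $1$. By \eqref{eq:size} and \eqref{eq:Yn}, the probability that $\theta_n=K[t]$ for some $t$ of type $1$ tends to $b_K\rho^{|K|}/\partial_y\Psi(\rho,\tau)$. Any two of these events are disjoint for large $n$, and the limits sum to $1$. On such an event, $t$ is distributed as $T$ conditioned on $|T|=n-|K|$. A fixed context has no effect on the limits in Theorem~\ref{th:coding}, so it remains to study $T$ under $\PP_n=\PP(\,\cdot\mid|T|=n)$.

\subsection{Technical estimates}

List the blocks of $T$ in depth-first order as $B_0,\dots,B_{\nu-1}$. Under $\PP_n$, they form an initial segment of an i.i.d.\ sequence conditioned on an event of probability of order $n^{-3/2}$. Cram\'er's bounds therefore give, in probability,
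\begin{equation}\label{eq:lln}
\frac\nu n\to\frac1m,\qquad\max_{j<\nu}|B_j|=O(\log n),\qquad
\max_{j\le\nu}\Big|\sum_{i<j}\chi(B_i)-j\,\EE[\chi(B)]\Big|=o(n),
\end{equation}
for every function $\chi$ with $\chi(B)=O(1+|B|)$. For a fixed finite tree of blocks $\mathfrak t$, the event that the subtree rooted at $B_i$ equals $\mathfrak t$ involves a bounded number of consecutive terms of the sequence. In the same way,
\begin{equation}\label{eq:fringe}
\max_{j\le\nu}\big|\#\{i<j:\text{the subtree rooted at }B_i\text{ is }\mathfrak t\}-j\,\PP(T=\mathfrak t)\big|=o(n).
\end{equation}

Attach to the holes of each block $B$ displacements $\eta_1(B),\dots,\eta_\xi(B)$ that are $O(1+|B|)$, and set
\[
\gamma=\EE\sum_{i\le\xi}\eta_i,\qquad\beta^2=\EE\sum_{i\le\xi}(\eta_i-\gamma)^2 .
\]
Let $H_j$ be the generation of $B_j$, and let $R_j$ be the sum of the displacements along its ancestral line. Set $H_\nu=R_\nu=0$ and interpolate linearly.

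\begin{proposition}\label{pr:snake}
Under $\PP_n$, for the uniform topology,
\begin{equation}\label{eq:snake}
\Big(\frac{H_{\nu t}}{\nu^{1/2}},\ \frac{R_{\nu t}-\gamma H_{\nu t}}{\nu^{1/4}}\Big)_{0\le t\le1}\cvd\Big(\frac2\sigma\,\be,\ \beta\sqrt{\frac2\sigma}\,Z\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\lfloor n/m\rfloor$ and $\mathbb Q_N=\PP(\,\cdot\mid\nu=N)$. Under $\mathbb Q_N$, the convergence \eqref{eq:snake} is Theorem~1.1 of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell \cite{ADGM}, applied to the displacements $\eta_i-\gamma$. That theorem, which extends work of Marckert \cite{Ma}, assumes a critical aperiodic offspring law with $\sigma>0$ and $\EE[\xi^3]<\infty$, together with $\beta<\infty$ and $\PP(\max_i|\eta_i-\gamma|>y)=o(y^{-4})$. All these conditions hold here. We change the conditioning by an absolute continuity argument, as in \cite{Ko}.

Fix $a\in(0,1)$ and let $j=\lfloor aN\rfloor$. Suppose that the first $j$ blocks have total size $s$ and leave $l\ge1$ holes unfilled. The densities of their laws under $\PP_n$ and $\mathbb Q_N$, with respect to $\PP$, are
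\[
\frac{\PP(|T_1|+\dots+|T_l|=n-s)}{\PP(|T|=n)}\qquad\text{and}\qquad\frac{\PP(\nu_1+\dots+\nu_l=N-j)}{\PP(\nu=N)},
\]
where the $(T_i,\nu_i)$ are independent copies of $(T,\nu)$. Note that $h$ divides $s$. We use \eqref{eq:size}, the estimate $\PP(\nu=N)\sim(2\pi\sigma^2)^{-1/2}N^{-3/2}$, and Gnedenko's local limit theorem for the stable law of index $1/2$. They show that both densities are equivalent to
\[
\frac{l}{(1-a)^{3/2}}\exp\Big(-\frac{l^2}{2\sigma^2(1-a)N}\Big),
\]
uniformly when $|s-an|\le n^{2/3}$ and $l/\sqrt N$ lies in a compact subset of $(0,\infty)$. Under $\mathbb Q_N$, the first condition holds with probability tending to $1$, by Cram\'er's bounds. Also $l/\sqrt N\to\sigma\be_a$ in law, by the convergence of the {\L}ukasiewicz path. The two laws of the first $j$ blocks are therefore within $o(1)$ in total variation. Since $\nu/N\to1$, this proves \eqref{eq:snake} on compact subsets of $[0,1)$.

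The same conclusion holds when the children of every block are listed in reverse order. In that order, a block of index at least $j$ is preceded only by other such blocks and by ancestors of $B_j$. Its rank is thus at most $\nu-j+H_j$, which is less than $2(1-a)N$ with high probability. Hence both rescaled processes are uniformly small on $[a,1]$, in probability, when $a$ is close to $1$.
\end{proof}

\subsection{Proof of the convergence of coding functions}\label{sec:end}

We prove parts (ii) and (iii) of Theorem~\ref{th:coding}. All error terms below are uniform and hold in probability. Let $\eta_i(B)$ be the label of the $i$th hole of $B$, so that $R_j$ is the label of the root of $B_j$. We also apply Proposition~\ref{pr:snake} with the values of the contour function at the holes as displacements. Their mean $\gamma'$ is positive, because the hole of $K_0$ is not at the root. The contour function at the root of $B_j$ is then $\gamma'H_j+o(\sqrt n)$.

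Assign each corner to the block in which its subpiece starts. A block $B$ receives $O(1+|B|)$ corners; let $\lambda$ be the mean of this number. Let $\iota_j$ be the time at which the subpiece starting with $B_j$ begins, and put $\iota_\nu=L+1$. The corners visited before $\iota_j$ are those of $B_0,\dots,B_{j-1}$, except for $O(\sqrt n\log n)$ corners of ancestors of $B_j$. By \eqref{eq:lln},
\begin{equation}\label{eq:time}
\iota_j=\lambda j+o(n).
\end{equation}
If $\iota_j\le i<\iota_{j+1}$, then $c_i$ belongs to a block $B_{j'}$ which is $B_j$ or an ancestor of $B_j$, and $H_{j'}\ge H_{j+1}-1$. Hence $H_{j'}=\min_{[j',j]}H=H_j+o(\sqrt n)$. Since blocks have logarithmic size,
\begin{equation}\label{eq:drift}
C_i=\gamma'H_j+o(\sqrt n),\qquad V_i=R_{j'}+O(\log n)=\gamma H_j+o(\sqrt n).
\end{equation}

We claim that $\gamma=0$. Otherwise \eqref{eq:time} and \eqref{eq:drift} show that all but $o(n)$ corners of $\theta_n$ have labels of the sign of $\gamma$. But the weight of a mobile does not depend on its root, so the root and a uniform genuine corner are exchangeable. The label of a uniform genuine corner therefore has a symmetric law. This is a contradiction, since $G_n\ge n/3$.

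The piece $K_0[WW]$ shows that some displacement is nonzero, so $\beta>0$. Since $Z$ is continuous and $Z_s=Z_t$ whenever $s\sim_\be t$, Proposition~\ref{pr:snake} and the estimate on $H_{j'}$ now give $V_i=R_j+o(n^{1/4})$. Together with \eqref{eq:time} and \eqref{eq:drift}, this proves (ii), with $\kappa=\beta^{-1}(\sigma/2)^{1/2}m^{1/4}$.

The convergence of $G_n/n$ follows from \eqref{eq:lln}. For local functions we use extended fringe subtrees, in the spirit of Aldous \cite{Al}. Consider a subpiece whose root has label $l$. Each of its corners with label larger than $l$ has its successor in the subpiece, and can only be the successor of corners of the subpiece. Given a local function $f$, there is thus a constant $b$ such that the subpiece determines $f_i$ at all its corners with label larger than $l+b$.

Fix $j_0\geq1$ and consider the pairs $(\mathfrak t,u)$, where $\mathfrak t$ is a finite tree of blocks and $u$ is a block at generation $j_0$. By criticality, the masses $\PP(T=\mathfrak t)$ define a probability measure on these pairs. Under it, the root labels along the ancestral line of $u$ form a random walk with mean $\gamma=0$ and variance $\beta^2>0$, and the block $u$ is an independent copy of $B$. With probability tending to $1$ as $j_0\to\infty$, the root of some ancestor has a label lower by more than $b$ than all labels of $u$. In that case $(\mathfrak t,u)$ determines the sum of the $f_i$ over the corners of $u$.

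Given $\eps>0$, choose $j_0$ and finitely many such pairs with total mass at least $1-\eps$. By \eqref{eq:fringe}, the blocks of index less than $j$ that occur as the marked block of one of these pairs contribute $b_\eps j+o(n)$ to the sum of the $f_i$, for some constant $b_\eps$. There are at most $\eps\nu+o(n)$ other blocks. By \eqref{eq:lln}, for every $l\geq1$ their contribution is at most a constant times
\[
n\big(\eps l+\EE[|B|\mathbf 1_{\{|B|>l\}}]\big)+o(n).
\]
Letting $\eps\to0$ and then $l\to\infty$, we see that $b_\eps$ converges, and (iii) follows from \eqref{eq:time}.\qed

\section{Simple triangulations}\label{sec:simple}

We prove Theorem~\ref{th:simple} by running the same argument with another coding. The one new difficulty is that labels are no longer exact distances.

\subsection{Blossoming trees}

A \emph{blossoming tree} of size $n\geq1$ is a plane tree with $n$ edges and two dangling half-edges, called stems, at each vertex. Corners are delimited by edges and stems. Along the contour we write $\uu$ and increase the label by $1$ when passing a stem, and we write $\dd$ and decrease the label by $1$ when following an edge. We extend the contour periodically; each tour increases labels by $2$. A tour of a subtree leaves the label unchanged, so successive corners of a vertex have nondecreasing labels. The successor of a corner is the first later corner with a smaller label, if there is one.

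In the bijection of Poulalhon and Schaeffer \cite{PS} (see \cite{AA17} for this description), each stem is joined to the successor of the corner preceding it. The stems left over are joined to two additional adjacent vertices $\partial,\partial'$. The result is a simple triangulation with $n+3$ vertices. Each rooted simple triangulation arises, with root edge $\partial\partial'$, from exactly $4n+2$ pairs formed by a corner-rooted tree and an orientation of this edge.

Declare one face $\partial\partial'\partial''$ incident to this edge to be the outer face. The two stems of $\partial''$ lead to $\partial$ and $\partial'$. Orient stems outwards, tree edges towards $\partial''$, and $\partial\partial'$ arbitrarily. Then inner vertices have outdegree $3$, and outer vertices have outdegree at most $2$.

If the contour word before a corner $c$ ends with $\uu$, no stem is joined to $c$. Otherwise it ends with $\uu E_1\cdots E_j\dd$, where the $E_i$ are primitive Dyck words, and exactly $j$ stems are joined to $c$. Since $\uu\uu\uu$ never occurs, $j=1$ forces $E_1=\uu\dd$. Define $g(c)=1$ if the word ends with $\uu$ or $\uu\dd$, $g(c)=2$ if it ends with $\uu\uu\dd\dd$, and $g(c)=3$ otherwise. Then $g(c)-1$ is the number of stems joined to $c$, truncated at $2$. As each vertex has at least three corners, Proposition~\ref{pr:local} holds with this $g$ and with $r=5$.

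Give a tree weight $1$ if all its vertices have degree at least $\delta$ in the triangulation, and weight $0$ otherwise. All corners count as genuine. Let $v_i$ be the vertex of $c_i$ and let $C_i$ be its height. Assign each edge other than $\partial\partial'$ to the corner or corners that precede it in the contour.

\begin{lemma}
Theorem~\ref{th:coding} holds for blossoming trees with these weights.
\end{lemma}

\begin{proof}
Pieces now have at most two stems at the root, and are decomposed according to their first stem or edge. Define the wall by its contour word:
\[
W_1=\dd\,\dd\uu\uu\dd\,\uu\uu\dd,\qquad W_2=\dd W_1W_1\uu\uu\dd,\qquad W_3=\dd\uu\uu W_2W_2\dd,\qquad W=\dd\uu\uu W_3W_3\dd .
\]
Each non-root vertex of $W$ has five corners, or four corners of which one follows $\dd\dd$, or three corners of which one follows $\dd\dd\dd$. So it has $\Gamma\ge5$ in every context. The value of $g$ depends on the four preceding letters, and does not decrease when a $\uu$ is changed into a $\dd$. Since $W$ ends with $\dd\dd\dd$, grafting it gives its root $\Gamma\geq5$ and decreases no value of $g$. Also, the values of $g$ after $W$ do not depend on what precedes it.

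Let type $1$ be the type of $s_0=W\uu\uu W$, and put $K_0[s]=W\,\dd Ws\dd\,\uu\uu\,W$. The hole of $K_0$ has label $-1$. If $s$ has positive weight, then $WsW$ and $K_0[s]$ have type $1$. In the proof of Lemma~\ref{le:types}, add the number of stems at the root to the data, and in the last step graft $W\dd s_0\dd W$. In the proof of Proposition~\ref{pr:crit}, use $W\dd s_0\dd\,\dd s_0\dd\,\uu\uu W$ as the piece with two disjoint subpieces of type $1$.

The rest of Section~\ref{sec:coding}, with $k=|W|$, uses only two further properties of the coding. The first is the symmetry of the label of a uniform corner. The second is that a subpiece determines the map around corners whose labels are far above those of its root. Both hold here up to an additive error of $2$ in the labels, which is harmless.
\end{proof}

Insertion now consists in gluing an icosahedron into the face to the left of the root edge. This adds nine vertices, preserves distances, and raises the degrees of the three vertices of the face to at least $6$. In particular $h$ divides $9$. Let $f$ be the local function indicating that this pattern lies to the left of the root edge and that its third outer vertex has degree at least $\delta+3$. Insertion is a bijection from the $\cY_n/(2n+1)$ rooted triangulations constrained except at $\partial,\partial'$ onto the fully constrained triangulations with nine more vertices and $f=1$. Fully constrained triangulations therefore form a proportion bounded away from $0$ of the partly constrained ones of the same size. The last paragraph of the proof of Lemma~\ref{le:insert} then applies unchanged.

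The bound \eqref{eq:upper} holds with a larger additive constant, because two chains of successors merge or end next to $\partial$ or $\partial'$. A corner of minimal label is within distance $2$ of $\partial$. The argument of Section~\ref{sec:main}, now with four uniform vertices, shows that every subsequential limit $D$ satisfies $D\le D^*$ and
\begin{equation}\label{eq:four}
\big(D(X,Y_i)\big)_{1\le i\le4}\overset{(\mathrm d)}=\big(D(s_*,Y_i)\big)_{1\le i\le4},
\end{equation}
where $X,Y_1,\dots,Y_4$ are independent and uniform. To conclude as before, we need only a replacement for \eqref{eq:root}.

\subsection{Labels and distances}

\begin{lemma}
Almost surely, $D(s_*,t)=Z_t-\min Z$ for every $t$.
\end{lemma}

\begin{proof}
The upper bound follows from $D\le D^\circ$. For the lower bound we follow the strategy of \cite{AA17}: a macroscopic discrepancy creates a short separating cycle. We exclude such cycles by a volume estimate.

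\medskip\noindent\textbf{First step.} View $D$ as a pseudo-metric on $\m_\infty$. We show that almost surely, for every $z$, the set $F_z=\{D(z,\cdot)=0\}$ has connected complement.

Labels of adjacent tree vertices differ by a bounded amount, and neighbours of $\partial$ and $\partial'$ have labels $\min V+O(1)$. So $D(s_*,t)\ge b(Z_t-\min Z)$ for a constant $b>0$. By \cite[Lemma~6.1]{LG10}, the fourth moment of $\mathrm{Leb}\{Z-\min Z\le\eps\}$ is $O(\eps^{\alpha})$ for every $\alpha<16$. By \eqref{eq:four}, the same bound holds for the expectation of
\[
I(\eps)=\int_0^1\mathrm{Leb}\{t:D(s,t)\le2\eps\}^4\,ds .
\]
Fatou's lemma gives $\liminf_{\eps\to0}\eps^{-15.5}I(\eps)=0$ almost surely.

Suppose that some $F_z$ contains a connected set with more than one point. It then contains the centres of at least a constant times $1/\eps$ disjoint $D^*$-balls of radius $\eps$. For small $\eps$ each ball has volume at least $\eps^{4.1}$, because $Z$ is H\"older continuous of every order less than $1/4$. Their union has $D$-diameter at most $2\eps$. Hence $I(\eps)$ is at least a constant times $(\eps^{3.1})^5=\eps^{15.5}$, a contradiction. So each $F_z$ is compact and totally disconnected. Since $\m_\infty$ is homeomorphic to the sphere \cite{LGP}, such a set does not separate it.

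\medskip\noindent\textbf{Second step.} Let $P$ be the path that starts from $c_i$ and follows successors, and then a leftover stem, stopped when it first meets the outer face. It is self-avoiding, because its labels decrease, and its length is $V_i-\min V+O(1)$. At its internal vertices, all edges on one fixed side, say the left, are incoming stems.

Let $Q$ be a path of length $b$ with no edge or internal vertex on $P$, joining the ends of a subpath $P'$ of $P$ of length $a$. The interior of the cycle $P'\cup Q$ is the side not containing the outer face. By Euler's formula, exactly $a+b-3$ interior edges have their origin on the cycle.

If the interior is on the right of $P'$, at least $3(a-1)-a$ of these edges start from internal vertices of $P'$, so $a\le b$. If it is on the left, all of them start from vertices of $Q$. There are then at most $3(b+1)-b$, so $a\le b+6$.

Suppose, in the second case, that $P'$ contains neither end of $P$ and that both remaining parts of $P$ are outside the cycle. At the two ends of $Q$, the edges of $Q$ and the interior edges lie on the left of $P$, so they are incoming. The count is then at most $3(b-1)-b$, and $a\le b$. The final part of $P$ is always outside, since it ends on the outer face.

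To summarize, $a\le b+6$ in all cases. If $a>b$ and $P'$ contains neither end of $P$, then the cycle separates the two ends of $P$.

\medskip\noindent\textbf{Third step.} By Skorokhod's theorem, assume that the convergence to $(\be,Z,D)$ is almost sure. Suppose that $D(s_*,t)<Z_t-\min Z$, and take $i=\lfloor Lt\rfloor$. A geodesic between the ends of $P$ is then shorter than $P$ by at least $\eps n^{1/4}$, for some $\eps>0$. Cut this geodesic at its visits to $P$. By the second step, at least $\eps n^{1/4}/6$ of its segments have $a>b$. The middle third of these segments are at distance of order $n^{1/4}$ from both ends. One of them has bounded length, since the geodesic has length $O(n^{1/4})$. We obtain a cycle of bounded length that separates the ends of $P$ and is macroscopically far from both.

Along a subsequence, a contour time of a vertex of this cycle converges to some $z$ with $t,s_*\notin F_z$. By the first step, $t$ and $s_*$ are joined in $\m_\infty$ by a path staying at $D$-distance at least $3\eps'$ from $z$, for some $\eps'>0$. Choose finitely many points along this path with consecutive $D$-distances less than $\eps'$, and join the corresponding vertices by geodesics. For large $n$ this connects the ends of $P$ without meeting the cycle, which is impossible.
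\end{proof}

This completes the proof of Theorem~\ref{th:simple}.

\section{The scaling constant for quadrangulations}\label{sec:const}

Let $p=4$, $q_3=0$ and $q_4=1$. Put $u=w_1-1$ and $v=w_2-1$, so that $\delta=1,2,3$ correspond to $(u,v)=(0,0),(-1,0),(-1,-1)$. There are no flags. Erasing black vertices leaves a tree with one edge per face and label increments in $\{-1,0,1\}$. By Proposition~\ref{pr:local}, the vertices of degree $1$ are the leaves whose neighbour does not have a larger label. The vertices of degree $2$ are those with two neighbours, neither having a larger label, and the leaves reached by the successive increments $+1,-1$.

Let $x$ mark the edges of this tree. Let $S$ be the generating function of pieces $t$ with weight $\wt(Wt)$. Let $A_+,A_0,A_-$ be the contributions of pieces with a single branch, according to the first increment. A leaf of increment $-1$ receives a correction $vx$ when it follows an increment $+1$. With $\zeta=1/(1-vx)$, this gives
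\begin{align*}
S&=(1-A_+-A_0-\zeta A_-)^{-1},&A_0&=x\big(S+u+v(A_0+A_-)\big),\\
A_-&=xS,&A_+&=x\big(\zeta S+u+v(A_0+A_-+vx)\big).
\end{align*}
Elimination yields $\alpha S^2-bS+1=0$, where $\alpha=3x\zeta(1+vx)$ and $b=1-v^2x^2-2ux\zeta$. Put $\Delta=4\alpha/b^2$. For $\delta=3$ this is the function in \eqref{eq:const}. In the three cases, the first positive zero $x_0$ of $1-\Delta$ is simple, and
\[
1-\alpha S^2\sim2\sqrt{x_0\Delta'(x_0)}\;\eps^2\qquad\text{for }x=x_0e^{-\eps^4},\ \eps\to0 .
\]

Let $\dot S(x,z)$ count the same pieces with a marked corner $c_i$, $i\ge1$, weighted by $z^{V_i}$. We linearize the system, with factors $z$, $1$, $z^{-1}$ in the equations for $A_+$, $A_0$, $A_-$. Up to terms that are continuous at $(x_0,1)$, this gives
\[
\dot A_-=xz^{-1}\dot S,\qquad \dot A_0=x\zeta(1+vxz^{-1})\dot S,\qquad \dot A_+=x\zeta\big((1+vx)z+vx\big)\dot S,
\]
and $\dot S=S^2(\dot A_++\dot A_0+\zeta\dot A_-)$. Hence $\dot S\cdot\big(1-\alpha S^2(z+1+z^{-1})/3\big)$ has a limit at $(x_0,1)$. This limit is nonzero, because $\dot S(x,1)=2xS'(x)$ is of order $\eps^{-2}$. Therefore
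\begin{equation}\label{eq:ratio}
\frac{\dot S(x_0e^{-\eps^4},e^{i\eps})}{\dot S(x_0e^{-\eps^4},1)}\longrightarrow\Big(1+\frac1{6\sqrt{x_0\Delta'(x_0)}}\Big)^{-1}.
\end{equation}

We compute this limit in a second way. On each type, $\wt(Wt)$ is a multiple of $\omega(t)$, and the multiple is positive on type $1$. The reduction of Section~\ref{sec:branch} thus applies to these weights, and the label function has the scaling limit found in Section~\ref{sec:end}. Under the measure normalized by the denominator of \eqref{eq:ratio}, the number of edges multiplied by $\eps^4$ converges to a Gamma$(1/2)$ variable $G$. So the limit equals
\[
\EE\exp\big(iG^{1/4}Z_X/\kappa_{4,\delta}\big)=\EE\exp\big(-\sqrt G\,\be_X/(2\kappa_{4,\delta}^2)\big),
\]
with $G$, $X$ and $(\be,Z)$ independent. Since $\PP(\be_X>y)=e^{-2y^2}$, the variable $\sqrt G\,\be_X$ is exponential with parameter $2\sqrt2$. The limit is therefore $\big(1+1/(4\sqrt2\,\kappa_{4,\delta}^2)\big)^{-1}$. Comparing with \eqref{eq:ratio} gives
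\[
\kappa_{4,\delta}^4=\tfrac98\,x_0\Delta'(x_0).
\]
For $\delta=3$ this is \eqref{eq:const}. For $\delta=1$ we recover the classical value $(9/8)^{1/4}$. For $\delta=2$ we have $\Delta(x)=12x/(1+2x)^2$ and $x_0\Delta'(x_0)=1/\sqrt3$, which gives the constant $(3/4)^{3/8}$ of \cite{BLG}.

\end{document}
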